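\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\yy}{{\bf y}}
\newcommand{\Av}{{\bf A}}
\newcommand{\DA}{\nabla_{\!A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{How many vortices survive the freezing of a dipolar Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a rotating dipolar superfluid keeps its vortices
when it is frozen into a supersolid, where the cores are hidden between the
droplets. We prove a lower bound on the number of these vortices within the
three-dimensional extended Gross-Pitaevskii theory. The bound holds for every
state of a wide pancake-shaped cloud and assumes nothing about the crystal.
It involves only the energy, the angular momentum and the atom number, so it
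remains valid for all times after the freezing. If the excess energy per atom
in a frame rotating at frequency $\Omega$ is small compared with
$\Omega^{2/3}$, in axial oscillator units, then to leading order the bulk
contains Feynman's $m\Omega/\pi\hbar$ vortices per unit area, whatever the
superfluid fraction. The exponent $2/3$ is optimal, since vortex-free states
exist at energies of that order. The condition is met by the rotating ground
state at any scattering length. It is also met, forever, after any ramp of
the scattering length whose total size is small compared with $\Omega^{2/3}$,
however fast. For deeper ramps it sets the amount of heating that the
vortices are guaranteed to withstand.
\end{abstract}
\maketitle

A supersolid combines crystalline order with the phase coherence of a
superfluid. Gases of magnetic atoms realize this state as an array of droplets
joined by a dilute halo \cite{exp}. Quantized vortices are among the most
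direct consequences of the coherence \cite{pomeau}. They are also hard to see,
because their cores lie in the halo, where the density is low with or without
them.

Ancilotto, Barranco, Pi and Reatto \cite{source} proposed to obtain such
vortices by ``freezing'': the scattering length of a superfluid (SF) that
already contains vortices is lowered until a supersolid (SS) forms. In their
simulation five vortices were still present after 100~ms. They also found
that a radial expansion distinguishes the SS from a normal solid (NS) of
isolated droplets. Other simulations have described the nucleation and pinning
of vortices in the SS \cite{rocc,gallemi,anc21}, their survival when the
transition is crossed in either direction \cite{sindik}, and their motion
between the droplets \cite{alana}. Vortices have since been observed, both by
melting the crystal and through the interference of three droplets
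\cite{casotti}.

These works concern particular parameters and finite times. A general
guarantee does not follow from topology, because vortices can leave a trapped
cloud. Nor does it follow from angular momentum alone, because a crystal can
rotate without vortices. For contact interactions it has been proved that the
rotating ground state obeys Feynman's rule \cite{feynman} for the vortex
density \cite{cy,cpry,cr}. Those proofs rely on a known vortex-free density
profile and on the convexity of the interaction energy. Neither is available in
a SS. For integrable nonlocal interactions, Lewin and Nam \cite{ln} proved
uniform density bounds in all phases and constructed a vortex at low density,
in the fluid. We know of no rigorous count of the vortices in a SS.

Here we give such a count. It applies to excited and time-dependent states as
well as to ground states, and we determine the order of magnitude of the energy
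up to which it holds. Complete proofs are in the Supplemental Material (SM).

We use the extended Gross-Pitaevskii equation (eGPE) \cite{lhy} in the
geometry of Ref.~\cite{source}, with dipoles along the axis $z$ of a round
harmonic trap. We set $\hbar=m=\omega_z=1$ and write $\xx=(\rr,z)$ and
$\rho=|\phi|^2$. The energy is
\begin{align}
E[\phi]&=\frac12\int\left[|\nabla\phi|^2+(\omega^2r^2+z^2)\rho\right]+W[\rho],
\nonumber\\
W[\rho]&=\frac12\int\rho K\rho+\frac{2\gamma}{5}\int\rho^{5/2}.
\end{align}
Here $K\rho=g\rho+V_{dd}*\rho$ is the mean field and $\gamma>0$ is the
Lee-Huang-Yang coefficient, of which we keep the real part as usual. A
\emph{state} is any $\phi$ with $\phi$, $\nabla\phi$ and $|\xx|\phi$ square
integrable. We consider solutions of the eGPE in this class that obey the
usual balance laws: the atom number $N$ and the angular momentum $L$ are
constant, and $dE/dt=\dot a_s\,\partial E/\partial a_s$ during a ramp of the
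scattering length $a_s$.

Choose two numbers $0<\Omega<\omega$ and $\mu>1/2$. The trap itself need not
rotate. Put $\Av=\Omega\,\hat z\times\rr$ and $\DA=\nabla-i\Av$. Then
\begin{align}
F[\phi]&\equiv E-\Omega L-\mu N\nonumber\\
&=\int\left[\tfrac12|\DA\phi|^2+(V-\mu)\rho\right]+W[\rho],
\label{F}
\end{align}
with $V=\frac12(\omega^2-\Omega^2)r^2+\frac12z^2$. Let $G$ be the right-hand
side of Eq.~(\ref{F}) with $\DA$ replaced by $\nabla$. Its minimum $G_*$ is the
grand potential of a gas \emph{at rest} in the weakened trap $V$, be it a fluid
or a crystal. The quantity that controls the vortices is the excess energy
\begin{equation}
\Delta=E-\Omega L-\mu N-G_*.
\end{equation}
With ${\bf v}$ the gradient of the phase,
$F[\phi]=G[|\phi|]+\frac12\int\rho|{\bf v}-\Av|^2$. Hence $\Delta\ge0$, and the
Schwarz inequality gives $|L-\Omega I|\le(2I\Delta)^{1/2}$, where
$I=\int\rho r^2$. A small $\Delta$ thus identifies $\Omega$ with $L/I$. At fixed
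$a_s$, $\Delta$ is a constant of the motion.

The local chemical potential exceeds the axial zero-point energy within the
radius $R$ defined by $\frac12(\omega^2-\Omega^2)R^2=\mu-\frac12$. We fix
$0<\eta<1$ and $Z>0$. We call $D$ the disc $r\le(1-\eta)R$, and the
\emph{bulk} is the cylinder $D\times[-Z,Z]$. Below, $c$, $C$ and $R_0$ denote
positive constants that depend only on $\mu$, $\eta$, $Z$, the dipolar length
and a compact interval containing $a_s>0$. They do not depend on $R$, $\Omega$,
the state or the time. We always assume $R\ge R_0$ and $\Omega\le1/2$.

The difficulty is that the density of a low-energy state is unknown. It need
not be close to that of a given ground state, since the crystal can be rotated,
strained or defective at little cost. We therefore construct a reference
density from the state itself. Define the Ginzburg-Landau energy density
\begin{equation}
e[u]=|\DA u|^2+(1-|u|^2)^2 .
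\end{equation}

{\it Lemma.} Every state can be written as $\phi=fu$, where $f>0$ is
continuous, $f\ge c$ throughout the bulk, and
\begin{equation}
\int_{\rm bulk}e[u]\le C\Delta .
\label{GL}
\end{equation}

The factor $f$ carries the droplets, the halo and the defects. The factor $u$
carries the phase and the vortex cores, and its energy no longer refers to the
crystal. Factoring out the ground state is a standard device, due to Lassoued
and Mironescu \cite{lm}. We use instead the minimizer of $G$ with a weak
penalty for departing from $\rho$, in the spirit of Ekeland's variational
principle \cite{ekeland}. The lower bound on $f$ is an analogue, for the
dipolar slab, of the bound of Lewin and Nam \cite{ln}. When $\Delta\ll R^2$, the
Lemma and Eq.~(\ref{coer}) of the SM show that $N$ is comparable to $R^2$, so
$\Delta/R^2$ measures the excess energy per atom.

We count vortices in planes of constant $z$. For a disc $S$, let $\cN(S,z)$ be
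the supremum of the total winding number of $\phi$ around finitely many
non-overlapping squares or discs in $S$, on whose boundaries $\phi$ is
continuous and nonzero. For a smooth state with simple zeros, this is the
number of vortices in $S$ that circulate in the sense of the rotation.
Feynman's value for a disc of radius $s$ is $\Omega s^2$.

{\it Theorem 1.} For every state there is a function $\cE(z)\ge0$ with
$\int_{-Z}^{Z}\cE\,dz\le C\Delta$ such that, for almost every $|z|\le Z$ and
every disc $S\subset D$ of radius $s$,
\begin{equation}
\cN(S,z)\ge\Omega s^2-\Omega^{1/3}\left[13\,\cE(z)+4s\right].
\label{main}
\end{equation}
More precisely, $S$ contains a union of squares that misses an area of at most
$\Omega^{-2/3}[24\cE(z)+9s]$, and whose \emph{net} winding number differs from
$\Omega s^2$ by at most $\Omega^{1/3}[13\cE(z)+4s]$. If $s\ge1$ and
$\cE(z)<\theta s/6$ for some $0<\theta\le1/2$, then also
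\begin{equation}
\cN(S,z)\ge(1-\theta)^2\Omega s^2-\sqrt{\cE(z)/\theta}.
\label{few}
\end{equation}

Consequently, if $R\gg\Omega^{-2/3}$ and
\begin{equation}
\Delta/R^2\ll\Omega^{2/3},
\label{crit}
\end{equation}
then in all but a small fraction of the planes the vortices fill the bulk
uniformly with Feynman's density. The superfluid fraction does not enter this
leading term. The first condition holds in any wide cloud rotating at a fixed
fraction of the trap frequency, since then $\Omega\propto1/R$. No image of a
core is needed: the vortices are inferred from $E$, $L$, $N$ and the
ground-state energy of a gas at rest.

The next result shows that condition (\ref{crit}) can be met and cannot be
relaxed.

{\it Theorem 2.} For every $a_s$ the following hold.

(i) The rotating ground state, that is, any minimizer of $F$, has
$\Delta\le C\,\Omega\ln(1/\Omega)R^2$.

(ii) There is a continuous state without zeros for which
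$\Delta\le C\,\Omega^{2/3}R^2$. If $R\ge C\Omega^{-2/3}$, every continuous state
without zeros has $\Delta\ge c\,\Omega^{2/3}R^2$.

Part (i) and Theorem 1 establish Feynman's rule for the ground state at any
depth in the crystal phase. The bound $\cN\ge[1-o(1)]\Omega s^2$ holds for
$S=D$, in all but a vanishing fraction of the planes, over the whole range
$R^{-2}\ln R\ll\Omega\ll1$ (see the SM). The lower end of this range is the
familiar order of the critical frequency for a single vortex.

The state in part (ii) is a crystal broken into grains of size $\ell$. The
grains are separated by empty walls, and each moves with the local rigid-body
velocity. The walls cost an energy of order $1/\ell$ per atom and the residual
shear costs $\Omega^2\ell^2$, which gives $\ell=\Omega^{-2/3}$. This is the
balance that fixes the spacing of the vortex sheets once proposed by Landau and
Lifshitz for rotating helium \cite{ll}. Theorem 1 shows that, up to a constant,
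no arrangement of the atoms removes the vortices more cheaply. The energy
needed exceeds that of the vortex lattice by a factor of at least
$c\,\Omega^{-1/3}/\ln(1/\Omega)$, which diverges for wide clouds.

We now turn to freezing. Since $N$ and $L$ are conserved, a ramp changes
$\Delta$ by exactly
\begin{equation}
\Delta(t)-\Delta(0)=[E(t)-E(0)]-[G_*(t)-G_*(0)].
\label{work}
\end{equation}
This is the work done on the gas minus the change of the ground-state energy.
For a ramp of any depth, the vortices are therefore present at all later times
if the initial excess energy and this irreversible work both satisfy
Eq.~(\ref{crit}). The work can also be bounded without solving the dynamics.

{\it Theorem 3.} Start from a rotating ground state and apply any piecewise
smooth ramp with $\cV=\int|\dot a_s|\,dt\le1$. Then, for all $t\ge0$,
\begin{equation}
\Delta(t)\le C\left[\Omega\ln(1/\Omega)+\cV\right]R^2 .
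\label{ramp}
\end{equation}
Hence the fraction of the Feynman number that is missing from $D$, averaged
over $|z|\le Z$, never exceeds
\begin{equation}
C\left[\Omega^{1/3}\ln(1/\Omega)+\Omega^{-2/3}\left(\cV+R^{-1}\right)\right].
\end{equation}

The speed of the ramp does not appear, and neither does the time. The ramp may
cross the SF-SS transition in either direction and may excite any instability.
At fixed small $\Omega$ its allowed size does not shrink as the cloud grows.

The same estimate shows that the frozen state is coherent. Integrate
$\DA u$ along a segment ${\bf d}$ in the plane, and use
$\Av(\rr+t{\bf d})\cdot{\bf d}=\Av(\rr)\cdot{\bf d}$. Equation (\ref{GL}) gives
\begin{equation}
\int\left|e^{-i\Av(\rr)\cdot{\bf d}}\,u(\rr+{\bf d},z)-u(\rr,z)\right|^2
\le C d^2\Delta ,
\end{equation}
where the integral covers all segments inside the bulk. Since $u$ and $\phi$
have the same phase, neighboring droplets stay phase locked in the mean square
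whenever $\Delta\ll R^2$, apart from the shift due to rigid rotation.

An ideal NS behaves differently. Take droplets $f_j$ with disjoint supports of
radius $b$ centered at $\yy_j$, and arbitrary phases $\alpha_j$. The state
$\phi=\sum_jf_je^{i\Av(\yy_j)\cdot\rr+i\alpha_j}$ rotates with no winding inside
any droplet, and $F[\phi]-G[|\phi|]\le\frac12\Omega^2b^2N$. Rotating without
vortices thus costs at most of order $\Omega^2$ per atom in a NS, against
$\Omega^{2/3}$ in a SS. Within the eGPE the halo never vanishes exactly, and
the approach to the NS appears as a decrease of the constant $c$ in the Lemma.

These results have limits. The constant in Eq.~(\ref{GL}) is not explicit, so
the theorems do not certify the five-vortex run of Ref.~\cite{source}. They
bound the number of vortices to leading order and do not follow individual
cores. Theorem 3 is unconditional only for shallow ramps. A deep quench, or one
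that must overshoot a strongly first-order transition, is covered only if the
excess energy left at the end, after any cooling, satisfies Eq.~(\ref{crit}).
By Theorem 2(ii), a bound on $\Delta$ alone cannot give more. We do not prove
that a given ramp produces a crystal, only that whatever it produces contains
the vortices. Atom loss and the interference pattern after release are not
treated.

In summary, every state of a wide dipolar condensate with an excess energy per
atom well below $\Omega^{2/3}$ is phase coherent between neighboring droplets
and contains Feynman's number of vortices to leading order. This holds whatever
its crystal structure, and the exponent is optimal. The survival of vortices
under freezing, previously observed in simulations, then follows from the
conservation laws and lasts for all times.

\clearpage
{\bf Supplemental Material}
\bigskip
\setcounter{equation}{0}
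\renewcommand{\theequation}{S\arabic{equation}}

We put $\nu=\mu-\frac12>0$, so that $V=\nu r^2/R^2+z^2/2$. The real symmetric
operator $K$ has the Fourier multiplier $g[1+\epsilon_{dd}(3k_z^2/k^2-1)]$,
where $\epsilon_{dd}$ is the ratio of the dipolar length to $a_s$. We use only
two of its properties. With $\kappa=g(1+2\epsilon_{dd})$,
\begin{equation}
\|Kn\|_2\le\kappa\|n\|_2,\quad
|Kn(\xx)|\le\kappa\int\frac{|n(\xx')|\,d\xx'}{|\xx-\xx'|^3},
\label{K}
\end{equation}
the second for $\xx$ outside the support of $n$.

We also use Harnack's inequality \cite{harnack}. Let $f\ge0$ be an $H^1$ weak
solution of $-\frac12\nabla^2f+Qf=0$ in a ball of radius $2b$ in three
dimensions, with $Q\in L^{5/3}$. Then $f$ is continuous, and on the concentric
ball of radius $b$ one has $\sup f\le C_H\inf f$, where $C_H$ depends only on $b$
and on a bound for $\|Q\|_{5/3}$.

{\it A priori bound.} Write $n=f^2$. We have
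$\kappa n^2/2\le\gamma n^{5/2}/5+Cn$, so for some constant $C_1$
\[
G[f]\ge\int\left[\tfrac12|\nabla f|^2+(V-C_1)n+\tfrac{\gamma}{5}n^{5/2}\right].
\]
The function $(V/2-C_1-1)n+\gamma n^{5/2}/10$ is nonnegative outside a region of
volume $CR^2$ and is at least $-C$ inside it. Therefore
\begin{equation}
\int\left[|\nabla f|^2+(1+V)n+n^2+n^{5/2}\right]\le C\left(G[f]+CR^2\right).
\label{coer}
\end{equation}
Since $G_*\le G[0]=0$ and $G[|\phi|]\le F[\phi]$, every state satisfies
\begin{equation}
\int(\rho+\rho^2+\rho^{5/2})\le C(\Delta+R^2).
\label{mom}
\end{equation}
The space of states embeds compactly in $L^q$ for $2\le q<6$, and $W$ is
continuous on $L^4\cap L^5$. The direct method thus gives minimizers of $G$, of
$F$, and of the functional $J$ below.

{\it Proof of the Lemma.} We proceed in four steps.

(a) {\it The reference state.} Let $\varepsilon=\nu\eta/8$ and
$h(t)=\sqrt{1+t^2}-1$. Let $f\ge0$ minimize
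\[
J[f]=G[f]+\varepsilon\int h(f^2-\rho),
\]
and put $n=f^2$ and $\sigma=\rho-n$. From $J[f]\le J[|\phi|]\le F[\phi]$ we get
\begin{equation}
\varepsilon\int h(\sigma)\le F[\phi]-G[f]\le\Delta .
\label{pen}
\end{equation}
The Euler-Lagrange equation is $Hf=0$, where $H=-\frac12\nabla^2+Q$ and
\begin{equation}
Q=V-\mu+Kn+\gamma n^{3/2}+p,\quad p=-\varepsilon h'(\sigma).
\end{equation}
Note that $|p|\le\varepsilon$ everywhere, however irregular $\rho$ is. Since
$Q$ is locally in $L^{5/3}$, $f$ is continuous, and either $f>0$ everywhere or
$f\equiv0$.

Suppose $f>0$, and let $H_A$ be $H$ with $\nabla$ replaced by $\DA$. Use
\[
|\DA(fv)|^2=n|\DA v|^2+\nabla f\cdot\nabla(f|v|^2)
\]
and test $Hf=0$ against $f|v|^2$. For $\xi=fv$ smooth and compactly supported,
this gives
\begin{equation}
\langle\xi,H_A\xi\rangle=\frac12\int n\,|\DA(\xi/f)|^2 .
\label{gsr}
\end{equation}
By density and Fatou's lemma, Eq.~(\ref{gsr}) holds with $\ge$ for every state
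$\xi$. The same computation with $\Av=0$ gives $H\ge0$. If $f\equiv0$, then
$H\ge0$ as well, because $J[t\xi]-J[0]=t^2\langle\xi,H\xi\rangle+o(t^2)$ for
real $\xi$.

(b) {\it Upper bounds on $n$.} Divide space into columns $\Pi$, each a unit
square of the plane times the $z$ axis. Define the finite numbers
\begin{gather*}
Y=\sup_\Pi\int_\Pi(n^{5/2}+z^2n),\\
M_1=\sup_\Pi\int_\Pi n,\qquad M_2=\sup_\Pi\|n\|_{L^2(\Pi)} .
\end{gather*}
Splitting a column at $|z|=t$ and using H\"older's inequality gives
$M_1\le(2t)^{3/5}Y^{2/5}+Y/t^2$ and $M_2^2\le M_1^{1/3}Y^{2/3}$. With
$t=Y^{3/13}$,
\[
M_1\le CY^{7/13},\qquad M_2\le CY^{11/26}.
\]

Consider $Kn$ on one column $\Pi$. By Eq.~(\ref{K}), the part generated by
$\Pi$ and its eight neighbors has $L^2$ norm at most $3\kappa M_2$. There are
$8j$ columns in the $j$th shell around $\Pi$. For $j\ge2$, the Schwarz inequality
bounds the contribution of each, pointwise on $\Pi$, by
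\[
\kappa M_2\left[\int\frac{dz}{((j-1)^2+z^2)^3}\right]^{1/2}\le CM_2\,j^{-5/2}.
\]
The sum over shells converges, so
\begin{equation}
\int_\Pi n|Kn|\le C(M_2^2+M_1M_2).
\label{col}
\end{equation}
Let $\chi(\rr)$ be a cutoff equal to 1 on $\Pi$ and supported in the nine
columns. Testing $Hf=0$ against $\chi^2f$ gives
$\int\chi^2Qn\le\frac12\int|\nabla\chi|^2n$. We use $V\ge z^2/2$ and
Eq.~(\ref{col}), and take the supremum over $\Pi$:
\[
Y\le C\left(Y^{7/13}+Y^{11/13}+Y^{25/26}\right).
\]
All exponents are below 1, so $Y$, $M_1$ and $M_2$ are at most $C$. In
particular $Kn+\gamma n^{3/2}$ has $L^{5/3}$ norm at most $C$ on every ball of a
fixed radius.

(c) {\it The lower bound on $f$.} Fix a real, smooth, normalized function
$\xi_0$, supported in a ball of radius $b_0$ about the origin, with
\[
\frac12\int\left(|\nabla\xi_0|^2+z^2\xi_0^2\right)\le\frac12+\varepsilon .
\]
A truncated axial Gaussian times a wide function of $\rr$ will do. For
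$\yy\in D$, let $\xi$ be its translate to $(\yy,0)$. If $R\ge2b_0/\eta$, then
$\nu(1-r^2/R^2)\ge\nu\eta/2=4\varepsilon$ on the support of $\xi$. Hence $H\ge0$
implies
\begin{equation}
\int\xi^2\left(Kn+\gamma n^{3/2}\right)\ge2\varepsilon .
\label{void}
\end{equation}
Let $B$ be the ball of radius $b\ge2b_0+Z$ about $(\yy,0)$. By Eq.~(\ref{K}),
the density outside $B$ contributes at most $CM_1/b$ to the left-hand side. We
fix $b$ so that this is below $\varepsilon$. The remaining part is at most
$\kappa\|\xi^2\|_2|B|^{1/2}\bar f^{\,2}+\gamma\bar f^{\,3}$, where
$\bar f=\sup_Bf$. Therefore $\bar f\ge c$, and in particular $f\not\equiv0$.

On the ball of radius $2b$ we have $V\le C$, and so $\|Q\|_{5/3}\le C$ by step
(b). Harnack's inequality gives $\inf_Bf\ge c$. Since $\yy\in D$ was arbitrary,
$f\ge c$ in the bulk.

(d) {\it The energy of $u=\phi/f$.} Expanding $W$ about $n$ and using
$\langle f,Hf\rangle=0$ gives the exact identity
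\begin{align}
F[\phi]-G[f]={}&\langle\phi,H_A\phi\rangle+\varepsilon\int\sigma h'(\sigma)
\nonumber\\
&+\frac12\int\sigma K\sigma+\int\beta ,
\label{id}
\end{align}
where $\beta$ is the Taylor remainder of the Lee-Huang-Yang term,
\begin{equation}
\beta=\frac{3\gamma}{2}\sigma^2\int_0^1(1-t)(n+t\sigma)^{1/2}dt .
\label{beta}
\end{equation}
For $\sigma\ge0$ we have $n+t\sigma\ge t\sigma$. For $\sigma<0$ we have
$n+t\sigma\ge(1-t)|\sigma|$. In both cases
$\beta\ge\frac{2\gamma}{5}|\sigma|^{5/2}$. Moreover $\sigma h'(\sigma)\ge0$, and
\[
\left(1+\tfrac\kappa2\right)\sigma^2\le\tfrac{2\gamma}{5}|\sigma|^{5/2}+Ch(\sigma),
\]
because $h(\sigma)\ge c\sigma^2$ on bounded intervals. Equations (\ref{K}),
(\ref{pen}), (\ref{gsr}) and (\ref{id}) now give
\begin{equation}
\frac12\int n|\DA u|^2+\int\sigma^2\le C\Delta .
\label{res}
\end{equation}
Since $\sigma=n(|u|^2-1)$ and $n\ge c^2$ in the bulk, the Lemma follows.
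\hfill$\square$

{\it Proof of Theorem 1.} Put $\cE(z)=\int_De[u]\,d^2r$. For almost every $z$
the restriction of $u$ to the plane is in $H^1(D)$. We fix such a $z$ and write
$\cE$ for $\cE(z)$. The functions $u$ and $\phi$ have the same winding numbers.

Call a segment or circle of length at least 1 \emph{bad} if $|u|<1/2$
somewhere on it. On a bad curve,
\begin{equation}
\int e[u]\,dl>1/6 .
\label{bad}
\end{equation}
Indeed, if $|u|<3/4$ on the whole curve, then $e[u]\ge(7/16)^2$ there.
Otherwise $|u|$ crosses the interval $[1/2,3/4]$, and
$e[u]\ge2\,|\partial_l|u||\,|1-|u|^2|$ bounds the integral below by $7/32$.

Let $U$ be a region with $|u|\ge1/2$ on its boundary, and let $w$ be the
winding number around it. The tangential derivative of the phase differs from
the tangential component of $\Av$ by at most $|\DA u|/|u|$. The curl of $\Av$ is
$2\Omega$. Hence
\begin{equation}
\left|w-\frac{\Omega|U|}{\pi}\right|\le
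\frac1\pi\,|\partial U|^{1/2}\left(\int_{\partial U}e[u]\,dl\right)^{1/2}.
\label{stokes}
\end{equation}

Now lay a square grid of spacing $\ell=\Omega^{-2/3}>1$ on the plane. For almost
every translate of the grid, $u$ is continuous on the grid lines and $H^1$
along them. By the usual averaging over translates \cite{ff}, we can choose one
for which the integral of $e[u]$ over the lines inside $S$ is at most
$2\cE/\ell$. By Eq.~(\ref{bad}), at most $12\cE/\ell$ edges in $S$ are bad, and
they border at most $24\cE/\ell$ squares.

Let $U$ be the union of the squares that lie in $S$ and have no bad edge. The
union of \emph{all} squares in $S$ misses at most a ring of width $\sqrt2\ell$.
Its perimeter is at most $8s$, because its rows and columns are connected.
Therefore
\begin{align*}
|S\setminus U|&\le\ell\,(24\cE+2\sqrt2\pi s),\\
|\partial U|&\le96\cE+8s .
\end{align*}
The winding numbers of the squares of $U$ add up to the winding number $w$
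around $\partial U$, since interior edges cancel. By Eq.~(\ref{stokes}),
\begin{align*}
|w-\Omega s^2|\le{}&\frac{\Omega\ell}{\pi}\,(24\cE+2\sqrt2\pi s)\\
&+\frac{(192\cE^2+16s\cE)^{1/2}}{\pi\sqrt\ell}.
\end{align*}
Here $\Omega\ell=\ell^{-1/2}=\Omega^{1/3}$, and the square root in the numerator
is at most $14(\cE+s/24)$. Thus
$|w-\Omega s^2|\le\Omega^{1/3}(13\cE+4s)$. As $\cN\ge w$, this proves
Eq.~(\ref{main}) and the statement about the net winding number.

For Eq.~(\ref{few}), average over the circles concentric with $S$ whose radius
$s'$ lies between $(1-\theta)s$ and $s$. On one of them the integral of $e[u]$
is at most $\cE/(\theta s)<1/6$, so that circle is not bad. Equation
(\ref{stokes}) then gives $w\ge\Omega s'^2-(2\cE/\pi\theta)^{1/2}$.
\hfill$\square$

{\it Proof of Theorem 2.} Let $f_*\ge0$ minimize $G$, and put $n_*=f_*^2$. In
step (a) with $\rho=n_*$, the minimizer of $J$ can be taken to be $f_*$ itself.
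So $f_*$ is continuous and positive, and $Hf_*=0$ with $p=0$.

Let $u(\rr)$ satisfy $|u|\le1$, and let $e[u]$ be bounded and periodic with mean
$\bar e$. Then $\phi=f_*u$ is a state. Equation (\ref{gsr}) holds for it with
equality, because $f_*|u|^2$ is an admissible test function. In Eq.~(\ref{id}) the
term with $\varepsilon$ is absent, $\sigma=-n_*(1-|u|^2)$, and
$\beta\le\frac{3\gamma}{4}n_*^{1/2}\sigma^2$. Hence
\[
\Delta\le C\int\left(n_*+n_*^2+n_*^{5/2}\right)e[u].
\]
Replacing $u(\rr)$ by $e^{i\Av(\yy)\cdot\rr}u(\rr-\yy)$ translates $e[u]$ by
$\yy$. We average over $\yy$ and use Eq.~(\ref{coer}) with $G[f_*]\le0$. For some
translate,
\begin{equation}
\Delta\le C\,\bar e\,R^2 .
\label{trial}
\end{equation}

For part (i), take a square lattice of points $\yy_k$ with density
$\Omega/\pi$, and let $d(\rr)$ be the distance to it. The equation
\[
-\nabla^2\Phi=2\pi\sum_k\delta(\rr-\yy_k)-2\Omega
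\]
has a periodic solution, and $|\nabla\Phi|\le C/d$ by scaling. The field
$\Av-\hat z\times\nabla\Phi$ has curl $2\pi\sum_k\delta(\rr-\yy_k)$. It is
therefore the gradient of a phase $\vartheta$ defined modulo $2\pi$. For
$u=\min(1,d)\,e^{i\vartheta}$ we have $e[u]\le C\min(1,d^{-2})$, so
$\bar e\le C\Omega\ln(1/\Omega)$. Equation (\ref{trial}) gives part (i).

For part (ii), tile the plane by squares of side $\ell=\Omega^{-2/3}$ with centers
$\yy_k$. Let $d$ now be the distance to their edges, and put
$q=\min[1,\max(0,d-\frac14)]$. On square $k$ take $u=q\,e^{i\Av(\yy_k)\cdot\rr}$.
Then
\[
|\DA u|^2=|\nabla q|^2+q^2\Omega^2|\rr-\yy_k|^2 ,
\]
so $\bar e\le C(\ell^{-1}+\Omega^2\ell^2)\le C\Omega^{2/3}$.

To remove the zeros, cut off each phase $\Av(\yy_k)\cdot\rr$ smoothly in the strip
where $q=0$. This writes $u=qe^{i\vartheta}$ with $\vartheta$ smooth and single
valued, and with $|\nabla\vartheta|$ growing at most linearly in $r$. The states
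$f_*(q+\tau)e^{i\vartheta}$, $\tau>0$, have no zeros. They converge to $f_*u$ in
the energy norm as $\tau\to0$, and the same holds for any translate of $u$.
Equation (\ref{trial}) gives the upper bound in (ii).

Conversely, a continuous state without zeros has $\cN=0$ in every plane.
Integrating Eq.~(\ref{main}) over $z$, with $S=D$, gives
$C\Delta\ge\Omega^{2/3}s^2-4s$, where $s=(1-\eta)R$. This is the lower bound.
\hfill$\square$

{\it The ground state for $R^{-2}\ln R\ll\Omega\ll1$.} Put $M=\Omega R^2$. By
Theorem 2(i), $\cE(z)\le kM\ln(1/\Omega)$ outside a set of $z$ of measure $C/k$.
We let $k\to\infty$ slowly and take $S=D$. If $M\ge R^{3/4}$, the relative error
in Eq.~(\ref{main}) is at most $C[k\Omega^{1/3}\ln(1/\Omega)+R^{-1/6}]$, which
tends to zero. If $\ln R\ll M\le R^{3/4}$, we use $\ln(1/\Omega)\le2\ln R$ and let
$\theta\to0$ slowly. Then Eq.~(\ref{few}) applies, with relative error at most
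$C[\theta+(k\ln R/\theta M)^{1/2}]$, which also tends to zero.

{\it Proof of Theorem 3.} The couplings $g$ and $\gamma$ are continuously
differentiable functions of $a_s$, and $V_{dd}$ is fixed. By Eq.~(\ref{mom}),
\[
\left|\frac{\partial E}{\partial a_s}\right|\le
C\int(\rho^2+\rho^{5/2})\le C(\Delta+R^2).
\]
Use the minimizer of $G$ at one value of $a_s$ as a trial state at another. By
Eq.~(\ref{coer}), $G_*$ is then Lipschitz in $a_s$ with constant $CR^2$. Equation
(\ref{work}) gives $|\dot\Delta|\le C|\dot a_s|(\Delta+R^2)$ for almost every
$t$. Hence
\[
\Delta(t)+R^2\le\left[\Delta(0)+R^2\right]e^{C\cV}.
\]
With $\cV\le1$ and Theorem 2(i), this is Eq.~(\ref{ramp}). Applying Theorem 1 to
$\phi(t)$ with $S=D$ and averaging over $z$ gives the bound on the missing
fraction. \hfill$\square$

\end{document}
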